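\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
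\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of posterior contraction for a coupled Fokker--Planck--Darcy system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the posterior contraction theorem of Pavliotis, Stuart and Zanoni for the permittivity in a Fokker--Planck--Darcy system observed through noisy point values of the density. The forward problem is reduced to one energy inequality for a linear equation. Applied to an explicit barrier, this inequality bounds the density from above and from below. Applied to a difference of solutions, it gives existence, uniqueness and Lipschitz dependence on the permittivity. The backward stability estimate follows from two integrations by parts. These computations replace the compactness argument, the Moser iteration, the reflected diffusion, the relative entropy estimate and the imported Darcy stability estimate of the original proof. We obtain the same rate, for the posterior and for its mean, with no additional hypothesis.
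\end{abstract}

\section{Introduction} \label{sec:introduction}

Charge transport in electrolytes and semiconductors is commonly modelled by a drift-diffusion equation coupled to an elliptic equation for the electric potential \cite{Bil92,BHN94}. In a medium with permittivity $\alpha = \alpha(x)$, the density $u$ and the potential $\varphi$ satisfy
\begin{equation} \label{eq:system}
\begin{aligned}
\partial_t u &= \sigma^2 \Delta u + \nabla \cdot (u \nabla \varphi), && \text{in } \Omega \times (0,T), \\
-\nabla \cdot (\alpha \nabla \varphi) &= u, && \text{in } \Omega \times (0,T).
\end{aligned}
\end{equation}
Pavliotis, Stuart and Zanoni \cite{PSZ26} studied the recovery of $\alpha$ from $N$ noisy point values of $u$, with a rescaled Gaussian prior. Their main result \cite[Theorem 4.13]{PSZ26} states that, under a regularity assumption on $u$, the posterior and its mean converge to the true permittivity at an explicit polynomial rate. This paper gives a simpler proof of that theorem.

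The statistical scheme goes back to \cite{MNP21,GN20} and is set out in general form in \cite{Nic23}. If the forward map is bounded and Lipschitz, a general theorem gives contraction at the level of $u$, and a backward stability estimate transfers the rate to $\alpha$. We keep this scheme, so the work lies in the estimates for \eqref{eq:system}.

In \cite{PSZ26}, the only earlier proof that we know, each estimate has its own method. Solutions are constructed with Schauder's fixed point theorem and the Aubin--Lions lemma, following \cite{Bil92}. The upper bound on $u$ comes from a Moser iteration, and the lower bound from a supermartingale built on a reflected diffusion. Lipschitz continuity is deduced from a relative entropy inequality, as in \cite{NPR25}. Backward stability rests on the generalized stability estimate for Darcy's equation in \cite[Lemma 2.2]{Wan26}, which requires $C^2$ bounds on the potential. None of these results is used below.

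Two observations make this possible. First, the no-flux condition with a bounded drift admits a barrier whose oscillation does not depend on the size of the drift, since the barrier can be confined to a thin boundary layer. Hence a set of uniformly bounded densities is invariant for a short time, and on this set a plain $L^2$ estimate does everything else. Second, the field $D = -\alpha\nabla\varphi$ has positive divergence and points out of $\Omega$. For any function $g$, the divergence theorem therefore gives $\int_\Omega u g^2 \le 2\int_\Omega g \, \nabla \cdot (gD)$, and this is all that we need to know about the Darcy inverse problem.

The tools themselves are classical. Barriers and testing with a positive part are standard in parabolic theory, and the decoupling used for the fixed point is that of \cite{Bil92,PSZ26}. The inequality for $D$ is Friedrichs' positivity identity for first order operators \cite{Fri58}, applied to Richter's reading of Darcy's equation as a transport equation for the coefficient \cite{Ric81}. Versions with an exponential weight underlie \cite{IK94,NVW20,Wan26}. The idea of dividing the difference of two coefficients by one of them is taken from \cite[Theorem 2.2]{BCDPW17}, where the test function is $g\varphi$ rather than $g$. Reading the first equation of \eqref{eq:system} as an elliptic equation for $\varphi$, and then interpolating, is due to \cite{PSZ26}.

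\paragraph{Our Contributions.}
\begin{itemize}[leftmargin=*]
\item We derive existence, uniqueness, both pointwise bounds and the forward stability estimate from a single inequality, Lemma~\ref{lem:energy}.
\item We prove the backward stability estimate, Proposition~\ref{pro:backward}, directly. It uses only bounds on $\nabla\varphi$ and $\Delta\varphi$, and one derivative of $\alpha$.
\item We deduce the main result, Theorem~\ref{thm:main}. Besides textbook facts, the proof quotes only the general theorem on Gaussian priors from \cite{Nic23} that is also quoted in \cite{PSZ26}.
\end{itemize}

\paragraph{Outline.} Section~\ref{sec:setting} fixes the model and the data. Section~\ref{sec:PDE} treats the forward problem. Section~\ref{sec:IP} contains the stability estimates and the main theorem, and Section~\ref{sec:conclusion} closes with the questions that remain open.

\section{Problem setting} \label{sec:setting}

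\subsection{The forward problem}

Fix a smooth bounded domain $\Omega \subset \R^d$, $d \le 3$, with outward normal $\nu$, constants $\sigma, a, T > 0$, and an integer $\ell \ge 1$. We write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$, and $\norm{\cdot} = \norm{\cdot}_2$. System \eqref{eq:system} is completed by
\begin{equation} \label{eq:BC}
\sigma^2 \partial_\nu u + u\, \partial_\nu \varphi = 0 \quad \text{and} \quad \varphi = 0 \quad \text{on } \partial\Omega \times (0,T), \qquad u(\cdot,0) = u_0.
\end{equation}

\begin{assumption} \label{as:u0}
The function $u_0$ is measurable, and $b \le u_0 \le B$ for some constants $b, B > 0$.
\end{assumption}

Permittivities are parametrized as $\alpha = \fa(f) = a + e^f$. For $M > 0$ we set
\[
\cF_M = \{ f \in W^{\ell,\infty}(\Omega) \colon \norm{f}_{W^{\ell,\infty}(\Omega)} \le M \}, \qquad \cA_M = \fa(\cF_M).
\]
The elements of $\cA_M$ are bounded below by $a$ and uniformly bounded in $W^{1,\infty}(\Omega)$. We denote by $\Phi_\alpha v$ the solution $\varphi \in H^1_0(\Omega)$ of $-\nabla \cdot (\alpha\nabla\varphi) = v$, and by $\cV_T$ the energy space
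\[
\cV_T = L^2(0,T;H^1(\Omega)) \cap H^1(0,T;H^1(\Omega)^*) \subset C([0,T];L^2(\Omega)).
\]
Given $v \in L^2(0,T;L^4(\Omega))$, we say that $u \in \cV_T$ \emph{solves the linear problem with data $(\alpha,v)$} if $u(0) = u_0$ and, for almost every $t$,
\begin{equation} \label{eq:linear}
\langle \partial_t u, \zeta \rangle + \int_\Omega (\sigma^2 \nabla u + u \nabla \Phi_\alpha v) \cdot \nabla\zeta = 0 \qquad \text{for all } \zeta \in H^1(\Omega).
\end{equation}
A \emph{solution} of \eqref{eq:system} and \eqref{eq:BC} is a function $u \in \cV_T$ that solves the linear problem with data $(\alpha,u)$, together with $\varphi = \Phi_\alpha u$. This makes sense because $H^1(\Omega) \subset L^4(\Omega)$, and it is the notion of solution used in \cite{PSZ26}.

\subsection{The inverse problem}

Let $0 < t_0 < t_1 \le T$ and $Q = \Omega \times [t_0,t_1]$, and write $G_f$ for the restriction to $Q$ of the density with permittivity $\fa(f)$. The true permittivity is $\alpha_0 = \fa(f_0)$, and the data $\cD_N = \{(x_n,t_n,Y_n)\}_{n=1}^N$, with law $P_N$, are
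\begin{equation} \label{eq:data}
Y_n = G_{f_0}(x_n,t_n) + \eta_n, \qquad n = 1, \dots, N.
\end{equation}
The points $(x_n,t_n)$ are uniform on $Q$, the errors $\eta_n$ are centred Gaussian with known variance $\gamma^2 > 0$, and all these variables are independent.

For $f$ outside one ball $\cF_M$, we use nothing about $G_f(x,t)$ except that it is jointly measurable in $(f,x,t)$, which is needed to define the posterior. In particular, $G_f$ may be assigned in any measurable way for those $f \notin \cF_M$ whose solution does not reach time $t_1$.

\section{Properties of the coupled system} \label{sec:PDE}

In this section $C$ denotes constants that may depend on $\Omega, \sigma, a, b, B, M$, and on a bound $U$ when one is given, but not on $T$ or on $\alpha \in \cA_M$. We use two standard facts. First, by the $W^{2,p}$ theory \cite[Theorems 9.13 and 9.15]{GT01}, if $v \in L^4(\Omega)$ then $\Phi_\alpha v \in W^{2,4}(\Omega) \subset C^1(\bar\Omega)$, and
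\begin{equation} \label{eq:elliptic}
\norm{\nabla\Phi_\alpha v}_\infty \le C \norm{v}_4, \qquad \norm{\Delta\Phi_\alpha v}_\infty \le C \norm{v}_\infty.
\end{equation}
The second bound follows from the first, because $\alpha\Delta\varphi = -v - \nabla\alpha \cdot \nabla\varphi$ for $\varphi = \Phi_\alpha v$. Second, if $v$ is bounded, then so is the drift in \eqref{eq:linear}, and by Lions' theorem \cite[Theorem 10.9]{Bre11} the linear problem has exactly one solution, which we call $\cS_\alpha v$.

\subsection{Existence and uniqueness of solutions}

All the results of this section come from the following inequality.

\begin{lemma} \label{lem:energy}
Let $E \in L^2(0,T;L^\infty(\Omega))$ and $F \in L^2(0,T;L^2(\Omega))$ be vector fields. Suppose that $z \in \cV_T$ satisfies $z(0) \le 0$ and, for almost every $t$,
\[
\langle \partial_t z, \zeta \rangle + \int_\Omega (\sigma^2\nabla z + zE + F) \cdot \nabla\zeta \le 0 \qquad \text{for all } 0 \le \zeta \in H^1(\Omega).
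\]
Then the positive part of $z$ satisfies, for all $t \in [0,T]$,
\[
\norm{z^+(t)}^2 \le \frac1{\sigma^2} \exp\left( \frac1{\sigma^2} \int_0^t \norm{E}_\infty^2 \right) \int_0^t \norm{F}^2.
\]
\end{lemma}
\begin{proof}
Choose $\zeta = z^+$. By the chain rule in $\cV_T$,
\[
\frac12 \frac{\mathrm d}{\mathrm dt} \norm{z^+}^2 + \sigma^2 \norm{\nabla z^+}^2 \le \big( \norm{E}_\infty \norm{z^+} + \norm{F} \big) \norm{\nabla z^+}.
\]
Young's inequality gives $\frac{\mathrm d}{\mathrm dt} \norm{z^+}^2 \le \sigma^{-2} ( \norm{E}_\infty^2 \norm{z^+}^2 + \norm{F}^2 )$, and Gr\"onwall's lemma applies.
\end{proof}

With $F = 0$ this is a comparison principle, and we apply it to a barrier. What matters in the next statement is that the factors $2B$ and $b/2$ do not depend on $U$.

\begin{lemma} \label{lem:barrier}
Under Assumption~\ref{as:u0}, for every $U > 0$ there is $K > 0$, independent of $T$, such that
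\[
\tfrac12 b\, e^{-Kt} \le \cS_\alpha v \le 2B e^{Kt} \qquad \text{whenever } \alpha \in \cA_M \text{ and } |v| \le U.
\]
\end{lemma}
\begin{proof}
Let $u = \cS_\alpha v$ and $E = \nabla\Phi_\alpha v$. By \eqref{eq:elliptic}, $|E|$ and $|\nabla \cdot E|$ are bounded by a constant $\Lambda$ independent of $\alpha$, $v$ and $T$. Take a smooth function $\rho \ge 0$ on $\bar\Omega$ that equals the distance to $\partial\Omega$ near the boundary, and set $\theta = \log(1 + e^{-2\Lambda\rho/\sigma^2})$. Then
\[
0 \le \theta \le \log 2 \quad \text{in } \Omega, \qquad \sigma^2 \partial_\nu\theta = \Lambda \quad \text{on } \partial\Omega.
\]
The functions $V_\pm = e^{\pm(Kt + \theta)}$ have fluxes $J_\pm = \sigma^2\nabla V_\pm + V_\pm E = V_\pm(E \pm \sigma^2\nabla\theta)$. On the boundary, $\pm J_\pm \cdot \nu = V_\pm(\Lambda \pm E \cdot \nu) \ge 0$. In the interior, $|\nabla \cdot J_\pm| \le K V_\pm = \pm\partial_t V_\pm$ if we choose
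\[
K = \Lambda + \Lambda\norm{\nabla\theta}_\infty + \sigma^2\norm{\nabla\theta}_\infty^2 + \sigma^2\norm{\Delta\theta}_\infty.
\]
Integrating by parts, we find $\pm\int_\Omega (\zeta\, \partial_t V_\pm + J_\pm \cdot \nabla\zeta) \ge 0$ for all $0 \le \zeta \in H^1(\Omega)$. Moreover, $bV_-(0) \le u_0 \le BV_+(0)$. Lemma~\ref{lem:energy} with $F = 0$, applied to $u - BV_+$ and to $bV_- - u$, gives $bV_- \le u \le BV_+$. The claim follows from $e^\theta \le 2$.
\end{proof}

Next we apply the same inequality to a difference of solutions.

\begin{lemma} \label{lem:difference}
For $i = 1,2$, let $\alpha_i \in \cA_M$ and let $u_i$ solve the linear problem with data $(\alpha_i,v_i)$. If $|v_2| \le U$ and $|u_2| \le U$, then for all $t \in [0,T]$
\[
\norm{u_1(t) - u_2(t)}^2 \le C \exp\left( C \int_0^t \norm{v_1}_4^2 \right) \int_0^t \left( \norm{v_1 - v_2}^2 + \norm{\alpha_1 - \alpha_2}^2 \right).
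\]
\end{lemma}
\begin{proof}
Write $\varphi_i = \Phi_{\alpha_i} v_i$, $w = u_1 - u_2$, $\psi = \varphi_1 - \varphi_2$ and $h = \alpha_1 - \alpha_2$. Subtracting the equations gives
\begin{align}
\partial_t w &= \nabla \cdot (\sigma^2\nabla w + w\nabla\varphi_1 + u_2\nabla\psi), \label{eq:diff_FP} \\
-\nabla \cdot (\alpha_1\nabla\psi) &= v_1 - v_2 + \nabla \cdot (h\nabla\varphi_2), \label{eq:diff_Darcy}
\end{align}
where \eqref{eq:diff_FP} holds against all test functions in $H^1(\Omega)$. Testing \eqref{eq:diff_Darcy} with $\psi \in H^1_0(\Omega)$, and using Poincar\'e's inequality and \eqref{eq:elliptic}, we get $\norm{\nabla\psi} \le C(\norm{v_1 - v_2} + \norm{h})$. Now apply Lemma~\ref{lem:energy} to $z = \pm w$, with $E = \nabla\varphi_1$ and $F = \pm u_2\nabla\psi$, and bound $E$ by \eqref{eq:elliptic}.
\end{proof}

\begin{theorem} \label{thm:existence}
Under Assumption~\ref{as:u0}, there is $\tau = \tau(M) > 0$ such that, for every $\alpha \in \cA_M$, the system has a solution on $[0,\tau]$ with $0 \le u \le 4B$. Moreover, a bounded solution on an interval $[0,T]$ is the only solution on that interval.
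\end{theorem}
\begin{proof}
Let $\cX$ be the closed subset of $L^2(\Omega \times (0,\tau))$ defined by $0 \le v \le 4B$, and let $K$ be given by Lemma~\ref{lem:barrier} with $U = 4B$. If $\tau \le \min\{1, K^{-1}\log 2\}$, then $\cS_\alpha$ maps $\cX$ into itself. By Lemma~\ref{lem:difference}, its Lipschitz constant on $\cX$ is at most $C\sqrt\tau$. For small $\tau$, the contraction principle provides a fixed point, which is a solution.

If $u_1,u_2$ are solutions with the same $\alpha$ and $u_2$ is bounded, then Lemma~\ref{lem:difference} with $v_i = u_i$ and Gr\"onwall's lemma give $u_1 = u_2$.
\end{proof}

\subsection{Boundedness of solutions}

\begin{proposition} \label{pro:bounds}
Under Assumption~\ref{as:u0}, let $(u,\varphi)$ be a solution on $[0,T]$ with $\alpha \in \cA_M$. Suppose that $|u| \le U$ on $\Omega \times (\tau,T)$ for some $U \ge 4B$, a condition that is void if $T \le \tau$. Then, with $K$ from Lemma~\ref{lem:barrier} and $c_0 = \frac12 b\, e^{-KT}$,
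\begin{equation} \label{eq:bounds}
c_0 \le u \le U, \qquad |\nabla\varphi| + |\Delta\varphi| \le C \qquad \text{on } \Omega \times (0,T).
\end{equation}
\end{proposition}
\begin{proof}
Up to time $\min\{\tau,T\}$, $u$ is the solution of Theorem~\ref{thm:existence}, so $|u| \le U$ at all times. Since $u = \cS_\alpha u$, the other bounds follow from Lemma~\ref{lem:barrier} and \eqref{eq:elliptic}.
\end{proof}

\section{Analysis of the inverse problem} \label{sec:IP}

The prior and the regularity hypothesis are taken from \cite[Assumptions 4.1 and 4.2]{PSZ26}.

\begin{assumption} \label{as:prior}
Let $\beta > \ell + d/2$ and $s > \beta + d/2$. The measure $\Pi$ is centred Gaussian on a separable Banach space $\cW \hookrightarrow H^\beta(\Omega)$, its reproducing kernel Hilbert space satisfies $\cH \hookrightarrow H^s(\Omega)$, and $f_0 \in \cH$.
\end{assumption}

In particular, $\cW \hookrightarrow W^{\ell,\infty}(\Omega)$. Set $\delta_N = N^{-s/(2s+d)}$ and $r_N = N\delta_N^2 = N^{d/(2s+d)}$. The prior $\Pi_N$ is the law of $f/\sqrt{r_N}$ for $f \sim \Pi$. The posterior and the posterior mean of the permittivity are
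\[
\mathrm{d}\Pi_N(f \,|\, \cD_N) \propto e^{\cL_N(f)} \dd\Pi_N(f), \qquad \widehat\alpha_N = \int \fa(f) \dd\Pi_N(f \,|\, \cD_N),
\]
where $\cL_N(f) = -\frac1{2\gamma^2} \sum_{n=1}^N (Y_n - G_f(x_n,t_n))^2$.

\begin{assumption} \label{as:regularity}
There is $\kappa > \max\{2, 1 + d/2\}$ such that the solutions with $\alpha \in \cA_M$ are defined on $[0,T]$ and satisfy, for every $\bar t \in (0,T)$,
\[
\sup_{\alpha \in \cA_M} \left( \norm{u}_{L^\infty(\bar t,T;H^\kappa(\Omega))} + \norm{u}_{H^{\kappa/2}(\bar t,T;L^2(\Omega))} \right) < \infty.
\]
\end{assumption}

\begin{remark}
In \cite{PSZ26} these bounds are assumed on a ball of $W^{\ell,\infty}(\Omega)$, and every large ball contains $\cA_M$. There, $T$ is restricted to lie below a local existence time. Theorem~\ref{thm:existence} provides such a time, but we allow any $T$ for which Assumption~\ref{as:regularity} holds. The further conditions of \cite{PSZ26}, namely $\ell \ge 4$, $\kappa \le \ell - 1$, smoothness of $\alpha$ and $u_0$, and $\norm{u_0}_1 = 1$, are not used.
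\end{remark}

\subsection{Stability estimates}

From now on, constants may also depend on $T,t_0,t_1,\kappa$ and on the bounds in Assumption~\ref{as:regularity}. Since $H^\kappa(\Omega) \hookrightarrow W^{1,\infty}(\Omega)$, that assumption has two consequences, both uniform over $\cA_M$. Taking $\bar t = \tau$ if $T > \tau$, we see that \eqref{eq:bounds} holds. Taking $\bar t = t_0$, we see that $|\nabla u| \le C$ on $Q$. We write $(u_i,\varphi_i)$ for the solution with permittivity $\alpha_i$.

\begin{proposition} \label{pro:forward}
Under Assumptions~\ref{as:u0} and~\ref{as:regularity}, there is $L > 0$ such that
\[
\sup_{0 \le t \le T} \norm{u_1(t) - u_2(t)} \le L \norm{\alpha_1 - \alpha_2} \qquad \text{for all } \alpha_1,\alpha_2 \in \cA_M.
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:difference} with $v_i = u_i$, and then Gr\"onwall's lemma.
\end{proof}

The following lemma takes the place of \cite[Lemma 2.2]{Wan26}.

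\begin{lemma} \label{lem:Darcy}
Let $\alpha \in \cA_M$, let $v \in L^\infty(\Omega)$ with $v \ge c_0 > 0$, and let $\varphi = \Phi_\alpha v$. Then
\[
\norm{h} \le \frac{2\norm{\alpha}_\infty}{c_0} \norm{\nabla \cdot (h\nabla\varphi)} \qquad \text{for all } h \in W^{1,\infty}(\Omega).
\]
\end{lemma}
\begin{proof}
Set $D = -\alpha\nabla\varphi$ and $g = h/\alpha$, so that $\nabla \cdot D = v$ and $gD = -h\nabla\varphi$. By the weak maximum principle $\varphi \ge 0$. As $\varphi \in C^1(\bar\Omega)$ vanishes on $\partial\Omega$, we have $D \cdot \nu \ge 0$ there. Integrating the identity $2g\,\nabla \cdot (gD) = \nabla \cdot (g^2 D) + g^2\, \nabla \cdot D$, we obtain
\[
c_0\norm{g}^2 \le \int_{\partial\Omega} g^2 D \cdot \nu + \int_\Omega v g^2 = 2\int_\Omega g\, \nabla \cdot (gD) \le 2\norm{g}\, \norm{\nabla \cdot (h\nabla\varphi)}. \qedhere
\]
\end{proof}

\begin{proposition} \label{pro:backward}
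Under Assumptions~\ref{as:u0} and~\ref{as:regularity}, there is $\cK > 0$ such that
\[
\norm{\alpha_1 - \alpha_2} \le \cK \norm{u_1 - u_2}_{L^2(Q)}^{1 - 2/\kappa} \qquad \text{for all } \alpha_1,\alpha_2 \in \cA_M.
\]
\end{proposition}
\begin{proof}
Let $w,\psi,h$ be as in the proof of Lemma~\ref{lem:difference}, with $v_i = u_i$. Since $\kappa > 2$, equation \eqref{eq:diff_FP} holds in $L^2(\Omega)$ for almost every $t \in (t_0,t_1)$. Fix such a time and let $p = \nabla \cdot (u_2\nabla\psi)$. By \eqref{eq:diff_FP} and \eqref{eq:bounds},
\[
\norm{p} = \norm{\partial_t w - \sigma^2\Delta w - \nabla w \cdot \nabla\varphi_1 - w\Delta\varphi_1} \le C\left( \norm{\partial_t w} + \norm{w}_{H^2(\Omega)} \right).
\]
Because $\psi$ vanishes on the boundary, $c_0\norm{\nabla\psi}^2 \le -\int_\Omega p\psi \le C\norm{p}\,\norm{\nabla\psi}$, so $\norm{\nabla\psi} \le C\norm{p}$. The identity $u_2\Delta\psi = p - \nabla u_2 \cdot \nabla\psi$ then gives $\norm{\Delta\psi} \le C\norm{p}$. By Lemma~\ref{lem:Darcy} and \eqref{eq:diff_Darcy},
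\[
\norm{h} \le C\norm{\nabla \cdot (h\nabla\varphi_2)} = C\norm{w + \alpha_1\Delta\psi + \nabla\alpha_1 \cdot \nabla\psi} \le C\left( \norm{\partial_t w} + \norm{w}_{H^2(\Omega)} \right).
\]
We square, integrate over $(t_0,t_1)$, and use the Sobolev interpolation inequality \cite[Chapter 1]{LM72} in time and in space:
\begin{align*}
\norm{h} &\le C\left( \norm{w}_{H^1(t_0,t_1;L^2(\Omega))} + \norm{w}_{L^2(t_0,t_1;H^2(\Omega))} \right) \\
&\le C\norm{w}_{L^2(Q)}^{1 - 2/\kappa} \left( \norm{w}_{H^{\kappa/2}(t_0,t_1;L^2(\Omega))} + \norm{w}_{L^2(t_0,t_1;H^\kappa(\Omega))} \right)^{2/\kappa}.
\end{align*}
The last factor is bounded by Assumption~\ref{as:regularity}.
\end{proof}

\subsection{Posterior contraction rates}

We quote the following general result, which involves no differential equation. Part (ii) is a special case of \cite[Theorem 2.2.2]{Nic23}. Part (i) is the small ball estimate established in the proof of that theorem; see also \cite[Appendix A.2]{GN20}.

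\begin{theorem}[\cite{Nic23}] \label{thm:general}
Let Assumption~\ref{as:prior} hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are $M_1 \ge \norm{f_0}_{W^{\ell,\infty}(\Omega)}$ and $A_1 > 0$, depending only on $\Pi$, $s$ and $f_0$, such that the set $\cB_N = \{ f \in \cF_{M_1} \colon \norm{f - f_0} \le \delta_N \}$ satisfies $\Pi_N(\cB_N) \ge e^{-A_1 r_N}$ for all large $N$.
\item Let $\widetilde G_f(x,t)$ be bounded and measurable on $\cW \times Q$, and let $f \mapsto \widetilde G_f$ be Lipschitz for the norms of $L^2(\Omega)$ and $L^2(Q)$. Let $\widetilde\Pi_N(\cdot \,|\, \cD_N)$ be the posterior in the model \eqref{eq:data} with $\widetilde G$ in place of $G$. For every $k > 0$ there is $R' > 0$ such that, with probability tending to one,
\[
\widetilde\Pi_N\big( f \colon \norm{\widetilde G_f - \widetilde G_{f_0}}_{L^2(Q)} > R'\delta_N \,\big|\, \cD_N \big) \le e^{-k r_N}.
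\]
\end{enumerate}
\end{theorem}

We can now prove \cite[Theorem 4.13]{PSZ26}. There, the event in \eqref{eq:contraction} is intersected with a regularization set, so the statement below contains the original one.

\begin{theorem} \label{thm:main}
Let Assumptions~\ref{as:u0} and~\ref{as:prior} hold, and let Assumption~\ref{as:regularity} hold for a sufficiently large $M$. Then, for $R$ sufficiently large,
\begin{equation} \label{eq:contraction}
\Pi_N\left( f \colon \norm{\fa(f) - \alpha_0}_{L^2(\Omega)} > R\,\delta_N^{1 - 2/\kappa} \,\middle|\, \cD_N \right) \longrightarrow 0 \qquad \text{in } P_N\text{-probability},
\end{equation}
and
\begin{equation} \label{eq:mean}
\norm{\widehat\alpha_N - \alpha_0}_{L^2(\Omega)} = \cO_{P_N}\big( \delta_N^{1 - 2/\kappa} \big) = \cO_{P_N}(N^{-\mu}), \qquad \mu = \frac{s(\kappa - 2)}{\kappa(2s + d)}.
\end{equation}
\end{theorem}
\begin{proof}
We follow the usual pattern \cite{MNP21,GN20} of bounding the denominator and the numerator in Bayes' formula separately. Let $M \ge M_1$. By \eqref{eq:bounds} and Proposition~\ref{pro:forward}, $G$ is bounded on $\cF_M$ and Lipschitz there for the $L^2$ norms. It is also jointly continuous on $\cF_M \times Q$, with the $L^2$ topology on $\cF_M$, because $u(t)$ is continuous in $(f,t)$ with values in $L^2(\Omega)$, is bounded in $H^\kappa(\Omega)$, and $\norm{w}_\infty \le C\norm{w}^{1-2/\kappa}\norm{w}_{H^\kappa(\Omega)}^{2/\kappa}$. Write
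\[
\varepsilon(f) = \norm{\fa(f) - \alpha_0}, \qquad q_N(f) = e^{\cL_N(f) - \cL_N(f_0)}, \qquad Z_N = \int q_N \dd\Pi_N.
\]
The posterior has density $q_N/Z_N$ with respect to $\Pi_N$, and $\E\, q_N(f) = 1$ under $P_N$ for every $f$.

\emph{Step 1: the denominator.} Let $w_f$ be the difference of the densities for $f$ and $f_0$. Let $L_1 < \infty$ be the least constant with $\sup_{t \le T} \norm{w_f(t)} \le L_1 |\Omega|^{1/2} \norm{f - f_0}$ for $f \in \cF_{M_1}$. Jensen's inequality on $\cB_N$ gives $\log Z_N \ge -A_1 r_N + \sum_{n=1}^N \xi_n$ for large $N$, where
\[
\xi_n = \frac1{\gamma^2\, \Pi_N(\cB_N)} \int_{\cB_N} \left( \eta_n w_f(x_n,t_n) - \tfrac12 w_f(x_n,t_n)^2 \right) \mathrm{d}\Pi_N(f).
\]
For $f \in \cB_N$ we have $|w_f| \le C$ and $\E\, w_f(x_n,t_n)^2 \le L_1^2\delta_N^2$. So the $\xi_n$ are i.i.d.\ with $\E\,\xi_n \ge -L_1^2\delta_N^2/(2\gamma^2)$ and $\E\,\xi_n^2 \le C\delta_N^2$. By Chebyshev's inequality, with probability at least $1 - C/r_N$,
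\begin{equation} \label{eq:denominator}
Z_N \ge e^{-A r_N}, \qquad A = A_1 + \frac{L_1^2}{2\gamma^2} + 1.
\end{equation}

\emph{Step 2: outside $\cF_M$.} Let $m(f) = \norm{f}_{W^{\ell,\infty}(\Omega)}$. By Fernique's theorem, $\int e^{2cm^2} \dd\Pi < \infty$ for some $c > 0$. Since $r_N \ge 1$, we have $1 + \varepsilon(f/\sqrt{r_N}) \le Ce^{m(f)} \le Ce^{cm(f)^2}$. Therefore
\[
\E \int_{\cF_M^c} (1 + \varepsilon)\, q_N \dd\Pi_N = \int_{\cF_M^c} (1 + \varepsilon) \dd\Pi_N \le C \int_{\{m > M\sqrt{r_N}\}} e^{cm^2} \dd\Pi \le Ce^{-cM^2 r_N}.
\]
We require $cM^2 \ge A + 1$. Markov's inequality then gives
\begin{equation} \label{eq:outside}
\int_{\cF_M^c} (1 + \varepsilon)\, q_N \dd\Pi_N = \cO_{P_N}\big( e^{-(A+1) r_N} \big).
\end{equation}

\emph{Step 3: inside $\cF_M$.} The set $\cF_M$ is convex and closed in $L^2(\Omega)$, so the nearest point projection $\cP$ onto it is $1$-Lipschitz. Thus $\widetilde G_f = G_{\cP f}$ satisfies the hypotheses of Theorem~\ref{thm:general}(ii). It agrees with $G$ on $\cF_M$, which contains $f_0$, so the law of the data is unchanged. Take $R'$ corresponding to $k = A + 1$, let $R \ge \cK (R')^{1 - 2/\kappa}$, and set
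\[
S_N = \big\{ f \colon \varepsilon(f) > R\,\delta_N^{1 - 2/\kappa} \big\}.
\]
By Proposition~\ref{pro:backward}, $\norm{\widetilde G_f - \widetilde G_{f_0}}_{L^2(Q)} > R'\delta_N$ on $S_N \cap \cF_M$. Let $\widetilde Z_N$ be the analogue of $Z_N$ for $\widetilde G$. Since $\varepsilon$ is bounded on $\cF_M$ and $\E\,\widetilde Z_N = 1$,
\begin{equation} \label{eq:inside}
\int_{S_N \cap \cF_M} (1 + \varepsilon)\, q_N \dd\Pi_N \le C\, \widetilde Z_N\, \widetilde\Pi_N(S_N \cap \cF_M \,|\, \cD_N) = \cO_{P_N}\big( e^{-(A+1) r_N} \big).
\end{equation}

Adding \eqref{eq:outside} and \eqref{eq:inside}, and dividing by $Z_N$ with the help of \eqref{eq:denominator}, we obtain
\[
\int_{S_N} (1 + \varepsilon(f)) \dd\Pi_N(f \,|\, \cD_N) = \cO_{P_N}(e^{-r_N}).
\]
This proves \eqref{eq:contraction}. It also proves \eqref{eq:mean}, because $r_N$ is a positive power of $N$ and
\[
\norm{\widehat\alpha_N - \alpha_0} \le \int \varepsilon(f) \dd\Pi_N(f \,|\, \cD_N) \le R\,\delta_N^{1 - 2/\kappa} + \cO_{P_N}(e^{-r_N}). \qedhere
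\]
\end{proof}

\begin{remark}
The proof needs only $M \ge \max\{M_1, \sqrt{(A+1)/c}\}$. This threshold depends on the system only through $L_1$, which is finite for $T \le \tau(M_1)$ and does not increase when $T$ decreases. One may therefore fix $M$ first and then restrict $T$ in terms of $M$, as is done in \cite[Remark 3.5]{PSZ26}.
\end{remark}

\section{Conclusion} \label{sec:conclusion}

The estimates behind the contraction theorem of \cite{PSZ26} reduce to an energy inequality, a boundary layer barrier and a divergence identity. As a by-product, the proof of Proposition~\ref{pro:backward} shows that, when the other bounds are fixed, the stability constant grows at most like $c_0^{-3}$ as the lower bound $c_0$ on the density tends to zero. The theorem remains conditional on Assumption~\ref{as:regularity}, exactly as in \cite{PSZ26}. We have not addressed the largest admissible exponent $\kappa$, global existence, or the optimality of the rate.

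\end{document}
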